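\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bN}{\mathbb N}
\newcommand{\bF}{\mathbb F}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Cl}{\textup{Cl}}
\newcommand{\Irr}{\textup{Irr}}
\newcommand{\term}[1]{\textbf{\textup{#1}}}

\title[Elasticities of Cohen-Kaplansky Domains]{The Possible Elasticities of Cohen-Kaplansky Domains and of Local Orders in a Number Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

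\begin{abstract}
Atomic domains with finitely many irreducible elements, known as Cohen-Kaplansky domains, include the localizations of every number field order of finite elasticity. The elasticity of such a domain has long been known to be rational. This paper determines which rational numbers occur: they are the numbers $\frac{5j+1}{3j+1}$ for $j=0,1,2,\dots$, which increase to $\frac53$, together with every rational number from $\frac53$ onward. The same method shows that no order in any number field has elasticity strictly between $1$ and $\frac43$.
\end{abstract}

\maketitle

\section{Introduction}

The elasticity $\rho(R)$ of an atomic domain $R$ is the supremum of the ratios $r/s$ for which a product of $r$ irreducibles equals a product of $s$ irreducibles. The domains of elasticity $1$ are the half-factorial domains (HFDs). Carlitz proved in \cite{carlitz} that a ring of algebraic integers is an HFD precisely when its class number is at most $2$, and it was later shown that the elasticity of a number ring with nontrivial class group is half the Davenport constant of that group (see \cite{valenza} and \cite{narkiewicz}). Thus very few numbers are elasticities of number rings. At the other extreme, D.~D.~Anderson and D.~F.~Anderson showed in \cite{AA} that every real number $r\geq 1$ is the elasticity of a Dedekind domain.

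In a non-maximal order, factorization can fail for a second reason, unrelated to the class group: it may already fail in a localization. By another result of \cite{AA}, a one-dimensional local Noetherian domain has finite elasticity if and only if it is analytically irreducible. When the residue field is finite, this is the same as being a \term{Cohen-Kaplansky domain} (CK domain), that is, an atomic domain with finitely many irreducibles up to associates. We do not count fields as CK domains. These rings were introduced in \cite{CK}, their structure was described in \cite{AM}, and their irreducibles have been counted more recently in \cite{CGP} and \cite{AB}.

The elasticity of a CK domain is rational, but to our knowledge the problem of which rational numbers occur has remained open. The closest earlier work is that of Kainrath \cite{kainrath}, who characterized the local orders of elasticity $1$. Rago built on this in \cite{rago} to characterize all half-factorial orders. The orders of finite elasticity were determined in \cite{halter-koch}, and more detailed results are available for special families, such as quadratic orders \cite{BGR} and certain orders with radical or prime conductor ideal (\cite{CM}, \cite{KM}).

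Every rational number $r\geq 1$ is the elasticity of a numerical monoid with at most two generators, so one might expect the same freedom for CK domains. In fact, the presence of addition rules out most small values. We prove that the set of elasticities of CK domains is exactly
$$\cE:=\left\{\frac{5j+1}{3j+1}\;\middle|\;j\in\bN_0\right\}\cup\left\{r\in\bQ\;\middle|\;r\geq\frac53\right\}.$$
The first part of this set is the increasing sequence $1,\frac32,\frac{11}{7},\frac85,\frac{21}{13},\dots$, whose limit is $\frac53$.

The second section concerns subspaces of a finite local algebra whose pairwise products again form a subspace. We show that if the first subspace contains $1$, then the second is a ring. In the third section, we combine this with a counting argument to show that the elasticity of every CK domain lies in $\cE$. The fourth section constructs a domain for each value in $\cE$, which completes the proof of the main result, Theorem \ref{main}.

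In the fifth section, we return to orders in a number field. There we find that $\cE$ is also the set of finite elasticities of their monoids of invertible ideals. We then show that an order which is not an HFD has elasticity at least $\frac43$, and at least $\frac32$ unless its class number is $2$.

\section{Full Subspaces}

All rings will be commutative with identity, and $U(C)$ will denote the unit group of a ring $C$. For subsets $X$ and $Y$ of a ring, we write $X\cdot Y=\{xy\mid x\in X,\ y\in Y\}$. When $X$ and $Y$ are additive subgroups, $XY$ denotes the additive group generated by $X\cdot Y$, and $X^2=XX$. We are interested in the case where the two products agree.

\begin{definition}
An additive subgroup $W$ of a ring is \term{full} if $W\cdot W=W^2$.
\end{definition}

For instance, the maximal ideal $M$ of a local domain is full exactly when $M^2$ contains no irreducible element. The image of a full subgroup under a ring homomorphism is again full.

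To study full subspaces, we need a lower bound for $\dim W^2$. In a separable field extension, such a bound is given by the linear Kneser theorem of Hou, Leung, and Xiang \cite{HLX}. It was extended in \cite{BL} under a hypothesis that there are only finitely many subalgebras. We will have to pass to an infinite base field, where our algebras need not satisfy this hypothesis. However, the linear Dyson transform used in those papers is still available, and we include the short proof.

\begin{lemma}
\label{dyson}
Let $C$ be a finite-dimensional local algebra over a field $k$, and let $X$ and $Y$ be subspaces containing $1$. Then there are a subalgebra $H$ of $C$ and an $H$-submodule $V$ of $C$ such that $X\subseteq V\subseteq XY$ and $\dim V+\dim H\geq\dim X+\dim Y$.
\end{lemma}
\begin{proof}
We use induction on $\dim Y$. If $XY\subseteq X$, take $V=X$ and $H=k[Y]$. Suppose instead that $XY\nsubseteq X$. Since $C$ is local, any nonunit $x\in X$ is the difference of the units $1+x$ and $1$, so $X$ is spanned by units. There is therefore a unit $e\in X$ with $eY\nsubseteq X$. Let $X_1=X+eY$ and $Y_1=Y\cap e^{-1}X$. Both subspaces contain $1$, and
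$$X_1Y_1\subseteq XY,\qquad \dim X_1+\dim Y_1=\dim X+\dim Y,\qquad \dim Y_1<\dim Y.$$
The inductive hypothesis for $X_1$ and $Y_1$ now gives the required $H$ and $V$.
\end{proof}

Recall that a finite local algebra $C$ over a finite field $k$ has a unique \term{coefficient field}, a subfield $L\supseteq k$ which maps isomorphically onto the residue field. If the residue field has $Q$ elements, then $L$ is the set of solutions of $x^Q=x$ in $C$. The next lemma gives the bound we need in the case where $W^2$ is a proper subspace which maps onto every proper quotient of $C$.

\begin{lemma}
\label{kneser}
Let $C$ be a finite local algebra over a finite field $k$, with coefficient field $L$. Let $W$ be a subspace containing $1$, and let $P=W^2$. Suppose that $P\neq C$, but $P+J=C$ for every nonzero ideal $J$ of $C$. Then there is a field $F$ with $k\subseteq F\subseteq L$ such that $FP=P$ and
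$$\dim_kP\geq 2\dim_kW-\dim_kF.$$
\end{lemma}
\begin{proof}
Let $\fm$ be the maximal ideal of $C$, and fix a nonzero linear map $\lambda:C\to k$ which vanishes on $P$. We claim that the linear map
$$\phi:\fm\to\operatorname{Hom}_k(P,k),\qquad \phi(c)(x)=\lambda(cx),$$
is injective. Suppose that $\phi(c)=0$, and let $S$ be a minimal nonzero ideal of $C$. Since $cS=0$ and $P+S=C$, we have $\lambda(cC)=0$. Then $\lambda$ vanishes on $P+cC$, so $P+cC\neq C$. By hypothesis, $c=0$.

Now let $k'=k(z)$ be a rational function field, and use a prime to denote extension of scalars to $k'$. The algebra $C'$ is local with maximal ideal $\fm'$ and residue field $L(z)$, and $\phi'$ is injective. Let $b\in W'$ be a unit. Applying Lemma \ref{dyson} to $W'$ and $b^{-1}W'$, then multiplying the resulting module by $b$, we obtain a $k'$-subalgebra $H$ and an $H$-module $V$ with
$$bW'\subseteq V\subseteq P',\qquad \dim_{k'}V+\dim_{k'}H\geq 2\dim_kW.$$
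For $c\in H\cap\fm'$, we have $cV\subseteq P'$, so $\phi'(c)$ vanishes on $V$. The injectivity of $\phi'$ then gives
$$\dim_{k'}(H\cap\fm')\leq\dim_kP-\dim_{k'}V.$$
The residue field of $H$ lies between $k(z)$ and $L(z)$, so by Galois theory it is $F(z)$ for a field $F$ between $k$ and $L$. Combining the last two inequalities, we get
\begin{equation}
\label{large field}
\dim_kF=\dim_{k'}H-\dim_{k'}(H\cap\fm')\geq 2\dim_kW-\dim_kP.
\end{equation}
By Hensel's lemma, the polynomial $x^{|F|}-x$ has exactly $|F|$ roots in each of the Artinian local rings $H$ and $C'$. Its roots in $C'$ are the elements of $F$, so $F\subseteq H$. In particular, $FbW'\subseteq V\subseteq P'$.

For each field $F$ between $k$ and $L$ with $\dim_kF\geq 2\dim_kW-\dim_kP$, let $W'_F$ be the subspace $\{b\in W'\mid FbW'\subseteq P'\}$. By \eqref{large field} and the preceding paragraph, these finitely many subspaces cover $W'$ together with the proper subspace $W'\cap\fm'$. Since $k'$ is infinite, $W'_F=W'$ for one such $F$. Then $FP\subseteq P'\cap C=P$, as required.
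\end{proof}

We can now prove the main result of this section. When $C$ is a field, it is due to Kainrath \cite[Theorem 2.6]{kainrath}. The idea is that $xy=yx$, so there are too few products to fill a subspace as large as Lemma \ref{kneser} demands.

\begin{theorem}
\label{full implies ring}
Let $C$ be a finite local algebra over a finite field $k$, and let $W$ be a full subspace containing $1$. Then $W^2=k[W]$.
\end{theorem}
\begin{proof}
The subalgebra $k[W]$ is local, so we may assume that $C=k[W]$. Let $P=W^2$, and suppose that $P\neq C$. Choose an ideal $J$ which is maximal subject to $P+J\neq C$. After replacing $C$ by $C/J$ and $W$ by its image, we may assume that the hypotheses of Lemma \ref{kneser} hold.

Let $L$ be the coefficient field of $C$, and consider its subfield $F=\{c\in L\mid cP\subseteq P\}$. Then $(FW)^2=P$, and $FW$ is full because it contains $W$. We may therefore replace $W$ by $FW$ and $k$ by $F$. The field produced by Lemma \ref{kneser} must now be $k$ itself, so with $w=\dim_kW$ we have $\dim_kP\geq 2w-1$.

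Let $q=|k|$, and let $r$ and $r'$ be the dimensions of the images of $W$ and $P$ in the residue field of $C$. Since $W\subseteq P$, we have $1\leq r\leq r'$. The numbers of one-dimensional subspaces of $W$ and of $P$ which are spanned by units are, respectively,
$$N=\frac{q^w(1-q^{-r})}{q-1}\qquad\text{and}\qquad N'=\frac{q^{\dim P}(1-q^{-r'})}{q-1}.$$
Note that $N'\geq q^{w-1}N$ and that $N\leq 1+q+\dots+q^{w-1}\leq 2q^{w-1}-1$. Since $W$ is full, every unit in $P$ is a product of two units in $W$. Counting unordered pairs of lines gives
$$q^{w-1}N\leq N'\leq\frac{N(N+1)}{2}\leq q^{w-1}N.$$
Equality must hold throughout. From the last inequality we get $r=w$, and from the first we get $r'=r$ and $\dim P=2w-1$.

Since $r=w$, every nonzero element of $W$ is a unit. The same is then true of $P=W\cdot W$, so $r'=\dim P$. Thus $2w-1=w$, which means that $W=k$. But then $C=k[W]=P$, a contradiction.
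\end{proof}

\begin{example}
\label{infinite field}
The theorem fails over infinite fields. Let $k$ be algebraically closed, $C=k[t]/(t^4)$, and $W=k+kt$. Every quadratic polynomial splits over $k$, so $W$ is full. However, $W^2=k+kt+kt^2$ is not a ring.
\end{example}

\section{Restrictions on the Elasticity}

We begin with two known results which reduce our problem to the local case. For a domain $R$, we write $\Rbar$ for its integral closure, $\Irr(R)$ for its set of irreducibles, $\cI(R)$ for its monoid of integral invertible ideals, and $\Cl(R)$ for its group of invertible ideal classes. The elasticity of an atomic monoid is defined just as for a domain.

\begin{lemma}
\label{ck structure}
\cite{CK}, \cite[Theorem 4.3]{AM} Let $R$ be a domain which is not a field.
\begin{enumerate}
\item If $R$ is a CK domain, then $R$ is Noetherian, semilocal, and one-dimensional, and $R_M$ is a CK domain for each maximal ideal $M$.
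\item Suppose that $R$ has a unique maximal ideal $M$. Then $R$ is a CK domain if and only if either $R$ is a discrete valuation ring (DVR), or $R/M$ is finite and $\Rbar$ is a DVR which is finitely generated as an $R$-module.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{localize}
\cite[Proposition I.12.6]{neukirch} Let $R$ be a one-dimensional Noetherian domain. Then $J\mapsto(JR_M)_M$ is an isomorphism from $\cI(R)$ onto the direct sum, over the maximal ideals $M$, of the monoids of nonzero principal ideals of $R_M$.
\end{lemma}

A factorization in a direct sum is a choice of factorization in each coordinate, so for such a domain
\begin{equation}
\label{sup}
\rho(\cI(R))=\sup_M\rho(R_M).
\end{equation}
If $\Cl(R)$ is trivial, as it is when $R$ is semilocal, then the left side equals $\rho(R)$.

In the next three results, $R$ is a local CK domain with maximal ideal $M$ and finite residue field $k$. We let $v$ be the normalized valuation of $\Rbar$ and $t$ a prime element of $\Rbar$, and we set
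$$m=\min v(\Irr(R)),\qquad n=\max v(\Irr(R)).$$
Then $m$ is also the least value of an element of $M$. Since $t^c\Rbar\subseteq M$ for large $c$, the group $U(R)$ contains $1+t^c\Rbar$ and so has finite index in $U(\Rbar)$. This gives the following familiar formula (compare \cite{AA}).

\begin{lemma}
\label{formula}
With the notation above, $\rho(R)=n/m$.
\end{lemma}
\begin{proof}
If a product of $r$ irreducibles equals a product of $s$ irreducibles, then comparing values gives $rm\leq sn$. Conversely, choose irreducibles $a$ and $b$ of values $m$ and $n$, and let $e=|U(\Rbar)/U(R)|$. Then $a^n/b^m\in U(\Rbar)$, so $a^{ne}$ and $b^{me}$ are associates in $R$.
\end{proof}

Theorem \ref{full implies ring} now lifts from finite algebras to $R$.

\begin{theorem}
\label{full ideal}
Let $I$ be a nonzero full ideal of $R$, and let $a$ be an element of least value in $I$. Then $a^{-2}I^2$ is the ring $R[a^{-1}I]$.
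\end{theorem}
\begin{proof}
Let $W=a^{-1}I$ and $B=R[W]$. Then $W$ is full and $R\subseteq W\subseteq\Rbar$, so $B$ is a local ring which is finitely generated as an $R$-module. Thus $B/MB$ is a finite local $k$-algebra. The image of $W$ generates this algebra and is a full subspace containing $1$. By Theorem \ref{full implies ring}, $W^2+MB=B$, and Nakayama's lemma gives $W^2=B$.
\end{proof}

When $\rho(R)<2$, this applies to $I=M$. The resulting ring contains a whole residue class of elements which can only be factored using two irreducibles, and we will count the ways of doing so.

\begin{theorem}
\label{inequality}
With the notation above, $3n\geq 5m-2$.
\end{theorem}
\begin{proof}
We may assume that $n<2m$. Let $\alpha=n-m$, so that $0\leq\alpha<m$; we must show that $3\alpha\geq 2m-2$. Choose $a\in M$ of value $m$ and let $W=a^{-1}M$. Every nonzero element of $M^2$ has value greater than $n$ and is therefore reducible. Thus $M$ is full, and by Theorem \ref{full ideal}, $B=W^2=W\cdot W$ is a ring containing $W$.

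No element of $M$ has value strictly between $n$ and $2m$, since such an element could be neither irreducible nor a product of two nonunits. Consequently,
\begin{equation}
\label{gap}
W\cap t^{\alpha+1}\Rbar\subseteq t^m\Rbar.
\end{equation}

Let $c\geq 0$ be the least integer with $t^c\Rbar\subseteq B$, and let $s=c+m-1$. Then $t^s\Rbar\subseteq B$ and $t^{s+1}\Rbar\subseteq aB$, while $t^s\Rbar\nsubseteq aB$. Choose $x_0\in t^s\Rbar\setminus aB$, and let
$$X=x_0+t^{s+1}\Rbar.$$
Each $x\in X$ has value $s$ and lies in $B\setminus aB$. Write $x=yz$ with $y,z\in W$ and $v(y)\leq v(z)$. If $az$ were reducible in $R$, then $z\in a^{-1}M^2=aB$, and so $x\in aB$. Hence $az$ is irreducible and $v(z)\leq\alpha$. It follows that $X$ is the union of the sets
$$X_j=\{yz\in X\mid y,z\in W,\ v(z)=j\},\qquad s/2\leq j\leq\alpha.$$

Fix such a $j$. Let $i=s-j$, so that $0\leq i\leq j<m$, and let $Q=|\Rbar/t\Rbar|$. For $y$ and $z$ as in the definition of $X_j$, the class of $yz$ modulo $t^{m+i}$ depends only on the classes of $y$ and $z$ modulo $t^m$. By \eqref{gap}, these are determined by the classes of $y$ and $z$ modulo $t^{\alpha+1}$. There are at most $(Q-1)Q^{\alpha-j}$ possibilities for $z$ modulo $t^{\alpha+1}$. Once this class is fixed, the congruence $yz\equiv x_0\pmod{t^{s+1}}$ determines $y$ modulo $t^{i+1}$, leaving at most $Q^{\alpha-i}$ possibilities for $y$ modulo $t^{\alpha+1}$. Therefore $X_j$ meets at most $(Q-1)Q^{2\alpha-s}$ cosets of $t^{m+i}\Rbar$.

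The set $X$ consists of $Q^{m+i-s-1}=Q^{m-j-1}$ such cosets. Since $s\geq m-1$, the cosets meeting $X_j$ make up a proportion at most $(Q-1)Q^{2\alpha-2m+2+j}$ of $X$. All of these proportions can be computed modulo one high power of $t$. As the sets $X_j$ cover $X$, we obtain
$$1\leq\sum_{j=0}^{\alpha}(Q-1)Q^{2\alpha-2m+2+j}<Q^{3\alpha-2m+3}.$$
The integer $3\alpha-2m+3$ is thus positive, so $3\alpha\geq 2m-2$.
\end{proof}

\begin{corollary}
\label{necessary}
The elasticity of every CK domain lies in $\cE$.
\end{corollary}
\begin{proof}
By Lemma \ref{ck structure} and \eqref{sup}, we may assume that the domain is local. A DVR has elasticity $1\in\cE$, so we may also assume that the residue field is finite. The elasticity is then the rational number $n/m$. If $n/m<\frac53$, then Theorem \ref{inequality} shows that $5m-3n$ is $1$ or $2$. The positive solutions of $5m-3n=2$ are $m=3j+1$, $n=5j+1$ with $j\in\bN_0$. If $5m-3n=1$, then $(2m,2n)$ is one of these solutions. In both cases, $n/m\in\cE$.
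\end{proof}

\section{Domains with Prescribed Elasticity}

We now show that Theorem \ref{inequality} is the only restriction. This requires us to split a unit of a truncated polynomial ring into two units, each with a prescribed block of vanishing coefficients. When the two blocks are disjoint, we can solve for one coefficient at a time, much as units of power series rings are decomposed in \cite[Lemma 4.1]{CM}. When they overlap, we instead begin with two factors which are nearly equal.

\begin{lemma}
\label{units split}
Let $k$ be a field of characteristic other than $2$, and let $m$ and $\alpha$ be integers with $0\leq\alpha<m$ and $3\alpha\geq 2m-2$. Let $C=k[t]/(t^m)$. For $0\leq i\leq\alpha$, let
$$G_i=\{d\in\bZ\mid \alpha-i<d<m-i\},$$
and let $U_i$ be the set of units of $C$ whose coefficient of $t^d$ is zero for every $d\in G_i$. Then for each $0\leq u<m$, there exist $0\leq i,j\leq\alpha$ with $i+j=u$ and $U(C)=U_i\cdot U_j$.
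\end{lemma}
\begin{proof}
Let $s=m-\alpha-1$. Each $G_i$ consists of $s$ consecutive positive integers, and the hypothesis on $\alpha$ says that $2s\leq\alpha$. Let $x\in U(C)$. Since each $U_i$ is stable under nonzero scalars, we may assume that $x$ has constant term $1$.

First, suppose that $u\geq s$. Take $(i,j)=(0,u)$ if $u\leq\alpha$, and $(i,j)=(u-\alpha,\alpha)$ otherwise. In the latter case $i\leq s$, so in both cases $j-i\geq s$, and $G_i$ and $G_j$ are disjoint. Using subscripts for coefficients and taking $y_0=z_0=1$, the equation $x=yz$ becomes
$$y_d+z_d=x_d-\sum_{e=1}^{d-1}y_ez_{d-e},\qquad 1\leq d<m.$$
For each $d$, at most one of $y_d$ and $z_d$ is required to vanish. We can thus solve these equations in turn to get $y\in U_i$ and $z\in U_j$.

Now suppose that $u<s$, and take $(i,j)=(0,u)$. Since $2$ is invertible in $k$, the unit $x/(1+t^s)$ has a square root with constant term $1$. Truncating it gives a polynomial $z$ of degree at most $s$ such that
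\begin{equation}
\label{near square}
x/z^2\equiv 1+t^s\pmod{t^{s+1}}.
\end{equation}
As $s\leq\alpha-u$, we have $z\in U_u$. For $d=\alpha+1,\dots,m-1$ in turn, we will alter $z$ so that the coefficient of $t^d$ in $x/z$ becomes zero. Each alteration will preserve \eqref{near square}, the condition $z\in U_u$, and the coefficients of $x/z$ in degrees $\alpha+1,\dots,d-1$.

Let $\gamma$ be the current coefficient of $t^d$ in $x/z$. If $d<m-u$, let $e=d-s$ and replace $z$ by $z+\gamma t^e$. Here $s<e\leq\alpha-u$, so \eqref{near square} and the condition $z\in U_u$ are unaffected. Since $2e>d$,
$$\frac{x}{z+\gamma t^e}\equiv\frac xz-\gamma t^e\frac{x}{z^2}\equiv\frac xz-\gamma t^e-\gamma t^d\pmod{t^{d+1}}.$$
This has the desired effect, because $e\leq\alpha$. If $d\geq m-u$, replace $z$ by $z+\gamma t^d$. This is permitted since $d>s$ and $d\notin G_u$, and it changes $x/z$ by $-\gamma t^d$ modulo $t^{d+1}$. After the last step, $x/z\in U_0$ and $z\in U_u$.
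\end{proof}

\begin{theorem}
\label{sufficient}
Let $D$ be a DVR whose residue field $k$ is finite of odd characteristic, and let $r\in\cE$. Then there is a local CK domain $R\supseteq D$, finitely generated as a $D$-module, with $\rho(R)=r$.
\end{theorem}
\begin{proof}
By the definition of $\cE$, we can write $r=n/m$ for positive integers $m\leq n$ with $3n\geq 5m-2$. Let $\pi$ be a prime element of $D$, and let $t$ be an $m$th root of $\pi$.

First, suppose that $n<2m$, and let $\alpha=n-m$. Since $x^m-\pi$ is an Eisenstein polynomial, $V=D[t]$ is a DVR with prime element $t$, and $V/\pi V=k[t]/(t^m)$. Let $W\subseteq V$ be the preimage of $k+kt+\dots+kt^\alpha$, and let $R=D+\pi W$. Because $\pi^2V\subseteq\pi W$, this is a ring with integral closure $V$. It is therefore local, with maximal ideal $M=\pi W$, and it is a CK domain by Lemma \ref{ck structure}.

We claim that $W\cdot W=V$. The elements of $\pi V$ already lie in $W$, and $1\in W$. Any other element of $V$ has the form $t^ux$ with $0\leq u<m$ and $x\in U(V)$. By Lemma \ref{units split}, there are $i$ and $j$ with $i+j=u$ and a unit $z\in V$ such that $x/z$ reduces into $U_i$ and $z$ reduces into $U_j$. Then $t^ix/z$ and $t^jz$ both lie in $W$, which proves the claim.

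Thus $M\cdot M=t^{2m}V$, and the irreducibles of $R$ are exactly the elements of $M$ of value less than $2m$. Their values are $m,m+1,\dots,n$, so $\rho(R)=n/m$ by Lemma \ref{formula}.

Now suppose that $n\geq 2m$. Let $\theta$ be a root of a monic quadratic over $D$ which is irreducible modulo $\pi$. Then $V=D[\theta,t]$ is a DVR with prime element $t$, and the residue of $\theta$ does not lie in $k$. Let $c=n-m+1$ and $R=D+t^cV$. As before, $R$ is a local CK domain with integral closure $V$. Since $c>m$, the least value of a nonunit is $v(\pi)=m$. Every nonzero element of value greater than $n$ lies in $\pi t^cV$ and so is reducible.

It remains to find an irreducible of value $n$. Suppose that $\theta t^n=yz$ for nonunits $y,z\in R$. Both factors have value at most $n-m<c$, so each is a nonzero element of $D$ multiplied by an element of $1+tV$. A nonzero element of $D$ is a unit of $D$ times a power of $t$. Hence the residue of $\theta$ lies in $k$, a contradiction. So $\theta t^n$ is irreducible, and $\rho(R)=n/m$.
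\end{proof}

Taking $D$ to be $\bZ_{(3)}$ or a power series ring over $\bF_3$, and applying Corollary \ref{necessary}, we arrive at the main result.

\begin{theorem}
\label{main}
For a real number $r$, the following are equivalent.
\begin{enumerate}
\item $r$ is the elasticity of a CK domain.
\item $r$ is the elasticity of a local CK domain of characteristic $0$.
\item $r$ is the elasticity of a local CK domain of positive characteristic.
\item Either $r=\frac{5j+1}{3j+1}$ for some $j\in\bN_0$, or $r$ is rational and $r\geq\frac53$.
\end{enumerate}
\end{theorem}

The next two examples lie on opposite sides of the inequality $3n\geq 5m-2$.

\begin{example}
Let $R=\bF_3[[t^7,t^8,t^9,t^{10},t^{11}]]$. This is the first ring in the proof of Theorem \ref{sufficient}, with $D=\bF_3[[t^7]]$, $m=7$, and $n=11$. Thus $\rho(R)=\frac{11}{7}$, the least elasticity above $\frac32$ that a CK domain can have.
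\end{example}

\begin{example}
Let $R=\bF_3[[t^9,t^{10},\dots,t^{14}]]$. Its value monoid has elasticity $\frac{14}{9}$, which is not in $\cE$, so $R$ must have an irreducible of value greater than $14$. Indeed, the positive values are $9,\dots,14$ and the integers from $18$ onward, so two nonunits whose product has value $26$ must have values $12$ and $14$, or $13$ and $13$. In both cases the coefficient of $t^{29}$ in the product is zero. Hence $t^{26}+t^{29}$ is irreducible. Every element of larger value is divisible by $t^9$, so $\rho(R)=\frac{26}{9}$.
\end{example}

\section{Orders in a Number Field}

To apply these results to orders, we need the following known facts.

\begin{lemma}
\label{finite elasticity}
\cite[Theorem 2.12]{AA}, \cite{halter-koch} Let $R$ be an order in a number field and $P$ a maximal ideal of $R$. If more than one prime of $\Rbar$ lies over $P$, then both $\rho(R_P)$ and $\rho(R)$ are infinite.
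\end{lemma}

If only one prime lies over $P$, then $R_P$ is a CK domain by Lemma \ref{ck structure}.

\begin{lemma}
\label{class group}
Let $R$ be an order in a number field.
\begin{enumerate}
\item \cite[Section 2.11]{GHK} Each class of $\Cl(R)$ contains infinitely many invertible prime ideals.
\item \cite[proof of Theorem 3.4]{CM} The elasticity of $R$ is at least half the Davenport constant of $\Cl(R)$. In particular, $\rho(R)\geq\frac32$ when $|\Cl(R)|\geq 3$.
\end{enumerate}
\end{lemma}

For invertible ideals, the class group plays no role and we get a complete answer.

\begin{theorem}
\label{ideals}
As $R$ ranges over all orders in number fields, the finite values of $\rho(\cI(R))$ are exactly the elements of $\cE$. The same is true of $\rho(R_P)$, where $P$ also ranges over the maximal ideals of $R$. In particular, if $\Cl(R)$ is trivial, then $\rho(R)\in\cE\cup\{\infty\}$.
\end{theorem}
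\begin{proof}
By Lemma \ref{finite elasticity} and Corollary \ref{necessary}, each $\rho(R_P)$ lies in $\cE\cup\{\infty\}$. All but finitely many $R_P$ are DVRs, so the supremum in \eqref{sup} is attained, and $\rho(\cI(R))$ lies in this set as well.

Conversely, let $r\in\cE$, and let $T$ be the domain given by Theorem \ref{sufficient} with $D=\bZ_{(3)}$. Its quotient field $K$ is a number field. Let $R=T\cap\cO_K$. Then $R$ contains $3^e\cO_K$ for some $e\in\bN$, and inverting the integers prime to $3$ in $R$ gives $T$. Thus $R$ is an order with one localization equal to $T$, and its localizations at all other maximal ideals are DVRs. By \eqref{sup}, $\rho(\cI(R))=r$.
\end{proof}

An order with nontrivial class group need not have the same elasticity as its monoid of invertible ideals. For example, \cite{rago} exhibits a half-factorial order with a localization that is not half-factorial. Nevertheless, Theorem \ref{full ideal} shows that $1$ is isolated among the elasticities of all orders. For class number $2$, we apply it to an ideal smaller than the maximal ideal, following the way Kainrath's theorem is used in \cite[Proposition 3.3]{rago}.

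\begin{theorem}
\label{order gap}
Let $R$ be an order in a number field which is not an HFD. Then $\rho(R)\geq\frac43$. If $|\Cl(R)|\neq 2$, then $\rho(R)\geq\frac32$.
\end{theorem}
\begin{proof}
The second statement follows from Theorem \ref{ideals} and Lemma \ref{class group}. We may therefore assume that $|\Cl(R)|=2$ and that $\rho(R)$ is finite, so that every $R_P$ is a CK domain. Let $v_P$ denote the normalized valuation of its integral closure.

Call the irreducible elements of $\cI(R)$ \term{atoms}. By Lemma \ref{localize}, each atom $A$ lies in exactly one maximal ideal $P$, and the atoms in $P$ correspond to the associate classes of irreducibles of $R_P$. Give $A$ the \term{weight} $w(A)=2$ if it is principal and $w(A)=1$ otherwise. A product of atoms is principal exactly when its total weight is even. Also, a product of total weight at least $4$ splits into one product of weight $2$ and another of weight at least $2$. Hence if $x\in\Irr(R)$, then every factorization of $xR$ into atoms has total weight $2$.

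Let $\sigma_P$ and $\tau_P$ be the least and greatest values of $v_P(A)/w(A)$ among the atoms $A\subseteq P$. If $\sigma_P=\tau_P$ for every $P$, then each factorization of a nonzero nonunit $x\in R$ into irreducibles has length $\frac12\sum_Pv_P(x)/\sigma_P$, and $R$ is an HFD. So we can fix $P$ for which $\sigma=\sigma_P$ is less than $\tau=\tau_P$. Write $v=v_P$, and give the irreducibles of $R_P$ the weights of the corresponding atoms. If $x\in R_P$ has a factorization of total weight $h$, then
\begin{equation}
\label{weights}
h\sigma\leq v(x)\leq h\tau.
\end{equation}

Choose an atom $A\subseteq P$ attaining $\tau$. Let $b\in R$ generate $A$ if $A$ is principal, and $A^2$ otherwise. Define $a\in R$ in the same way from an atom attaining $\sigma$. Then $v(a)=2\sigma$ and $v(b)=2\tau$, and neither element lies in a maximal ideal other than $P$.

Suppose that $b$ is reducible in $R$. Then $A$ is not principal. Choose a non-principal invertible prime ideal $P'\neq P$. The only proper nontrivial divisors of $AP'$ in $\cI(R)$ are $A$ and $P'$, so the principal ideal $AP'$ is generated by an irreducible. The equation $(AP')^2=b(P')^2$ now yields an element with one factorization of length $2$ and another of length at least $3$. In this case, $\rho(R)\geq\frac32$.

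Suppose instead that $b$ is irreducible. For a suitable $e\in\bN$, the elements $b^{2\sigma e}$ and $a^{2\tau e}$ are associates in $R_P$, as in Lemma \ref{formula}. They are units at every other maximal ideal, so they are associates in $R$. Thus $\rho(R)\geq\tau/\sigma$, and it suffices to show that $3\tau\geq 4\sigma$.

Assume that $3\tau<4\sigma$, and let $I=\{x\in R_P\mid v(x)\geq 2\sigma\}$. A nonzero element of $I^2$ has value greater than $3\tau$, so by \eqref{weights} its factorizations in $R_P$ have total weight at least $4$. It is therefore a product of two factors of weight at least $2$, and both of these lie in $I$. Thus $I$ is full. By Theorem \ref{full ideal}, $a^{-2}I^2$ is a ring containing $b/a$, and so
$$x=a^2(b/a)^3=b^3/a\in I^2.$$
Since $x$ is a unit at every other maximal ideal, $x\in R$, and a factorization of $x$ in $R_P$ corresponds to a factorization of the principal ideal $xR$. Its total weight $h$ is therefore even. On the other hand,
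$$4\tau<v(x)=6\tau-2\sigma<6\sigma,$$
so \eqref{weights} gives $4<h<6$. This contradiction completes the proof.
\end{proof}

The bound $\frac32$ is attained by any number ring of class number $3$. We do not know whether the bound $\frac43$ is sharp. Moreover, Example \ref{infinite field} shows that our method needs the residue field to be finite. This leaves two questions.
\begin{enumerate}
\item Is there an order in a number field, necessarily of class number $2$, whose elasticity lies in $[\frac43,\frac32)$?
\item Can a one-dimensional local Noetherian domain with infinite residue field have a finite elasticity outside $\cE$?
\end{enumerate}

\end{document}
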